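\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\dGH}{d_{\mathrm{GH}}}

\title{An open set of Steinhaus surfaces,\\
and a sharp count of critical points in genus $g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex surface is called a Steinhaus surface if every point has a unique
farthest point for the intrinsic distance, and the resulting map is an
involution. Steinhaus asked whether this property characterizes the round
sphere, and the counterexamples known so far are surfaces of revolution. We
prove that the property holds on a non-empty open set of convex surfaces for
the Hausdorff distance. In particular there are Steinhaus surfaces with no
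symmetry and with non-constant radius, and there are Steinhaus polyhedra,
contrary to a published statement. This answers questions of Rouyer, of
V\^{\i}lcu and Zamfirescu, and of Itoh, V\^{\i}lcu and Zamfirescu.

The proof uses a count on the map formed by the shortest paths that leave a
basepoint. On an orientable surface of genus $g$, the same count shows that a
smooth point is critical for at most $4g+1$ distance functions. This is
optimal for every $g$. The best previous bound was $8g-5$ for $g\geq2$.
\end{abstract}

\section{Introduction}

The subject of this article is the \emph{farthest point map} of a compact
surface with an intrinsic distance $d$. It assigns to a point $x$ the set
$F(x)$ of points where the function $\rho_x=d(x,\cdot)$ is maximal. The maximum
$r(x)$ is the \emph{radius} at $x$. The study of $F$ on convex surfaces goes
back to questions of Steinhaus \cite[A35]{CFG}, and was developed by Zamfirescu
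\cite{Za98} and others. One of these questions is whether the round sphere is
the only convex surface on which
\begin{equation}\label{steinhaus}
F\text{ is single-valued and }F(F(x))=x\text{ for all }x.
\end{equation}
Surfaces satisfying (\ref{steinhaus}) are now called \emph{Steinhaus surfaces}.
V\^{\i}lcu \cite{Vi00} showed that oblate ellipsoids of revolution are among
them, and short cylinders and lenses were added later \cite{IV09,IRV08}.

All these examples are surfaces of revolution with constant radius. Rouyer
\cite{Ro16} asked whether either feature is necessary. He also asked whether
$F$ can be single-valued, or a homeomorphism, on a convex polyhedron, and
whether a spherical or hyperbolic polyhedron other than the sphere can satisfy
(\ref{steinhaus}). V\^{\i}lcu and Zamfirescu \cite{VZ07} showed that
single-valuedness of $F$ can persist under $C^2$ perturbations. They left open
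whether the convex surfaces with multivalued $F$ are dense for the Hausdorff
distance.

Farthest points are \emph{critical points} of $\rho_x$ in the sense of Grove
and Shiohama. Let $Q^{-1}(y)$ be the set of points $x$ such that $y$ is critical
for $\rho_x$. B\'ar\'any, Itoh, V\^{\i}lcu and Zamfirescu \cite{BIVZ} proved
that this set is never empty, and that it is a single point on a Riemannian
sphere. On an orientable Riemannian surface of genus $g$, Itoh, V\^{\i}lcu and
Zamfirescu \cite{IVZ} bounded its cardinality by $5$ for $g=1$ and by $8g-5$
for $g\geq2$. At smooth points of Alexandrov surfaces of genus $g\geq1$ they
obtained $10g-5$. They gave examples with $4g+1$ points and asked for a better
upper bound. They also asked whether all Riemannian spheres, or at least a
dense set of them, contain two shortest paths with the same ends that make an
angle $\pi$ at one end.

Our purpose is to answer these questions. We first regard a family of shortest
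paths from $y$ as a map on the surface, and compare the way its vertices and
faces wind around the circle of directions at $y$. This gives the optimal bound
\begin{equation}\label{bound}
|Q^{-1}(y)|\leq 4g+1
\end{equation}
at every smooth point $y$ (Theorem~\ref{thm:count} and
Corollary~\ref{cor:count}). We then show that near a suitable odd perturbation
of the round sphere, criticality is a symmetric relation. Combined with the case
$g=0$ of the count, this yields our main result (Theorem~\ref{thm:main}). A
special case is that, for small $t>0$, every convex surface close enough to
\begin{equation}\label{example}
\bigl\{\,(1+t(p_1^3+p_3^5))\,p\;:\;p\in\R^3,\ |p|=1\,\bigr\}
\end{equation}
is a Steinhaus surface. The answers to the above questions are collected in
Corollaries~\ref{cor:open}, \ref{cor:radius} and~\ref{cor:poly}.

Two comments on earlier work are needed. First, odd perturbations of the sphere
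and their integrals over half great circles were used by Balacheff, Croke and
Katz \cite{BCK} to construct Zoll metrics whose geodesic loops are all longer
than twice the diameter. We borrow this device from them, although we need no
Zoll metric. Their examples already show that not \emph{every} Riemannian
sphere has two shortest paths with the same ends making an angle $\pi$. Second,
since polyhedra are dense among convex surfaces, our theorem contradicts the
statement in \cite{Ro16} that no convex polyhedron is a Steinhaus surface. In
Section~\ref{sec:poly} we locate the gap in that proof and give an elementary
example that can be checked independently of the rest of the paper.

\section{Surfaces, segments and maps}

We begin by fixing the terminology and listing the standard facts that we use.

\subsection{Alexandrov surfaces}

An \emph{Alexandrov surface} is a compact two-dimensional Alexandrov space
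without boundary, with curvature bounded below by some real $\kappa$. It is a
closed topological surface. Closed Riemannian surfaces are examples. So are,
with $\kappa=0$, \emph{convex surfaces}, that is, boundaries of convex bodies
with interior points in $\R^3$. Hausdorff convergence of convex surfaces implies
convergence of their intrinsic metrics for the Gromov--Hausdorff distance $\dGH$
\cite[\S10.2]{BBI}.

A \emph{segment} is a shortest path. We refer to \cite{BBI,BGP,ST} for the
following properties.
\begin{enumerate}
\item[(A1)] The space of directions $\Sigma_y$ at a point $y$ is a circle of
length $\Theta_y\leq2\pi$, in which the directions of segments are dense. Angles
are distances in $\Sigma_y$. The cyclic order of segments around $y$ is that of
their directions. The point $y$ is \emph{smooth} if $\Theta_y=2\pi$.
\item[(A2)] Segments do not branch. If two segments from $y$ have the same
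direction, or share a point that is interior to one of them, then one contains
the other.
\item[(A3)] For $x\neq y$, the set $K_y(x)\subset\Sigma_y$ of directions of
segments from $y$ to $x$ is closed. The derivative of $\rho_x$ along a segment
leaving $y$ in direction $\xi$ is $-\cos\alpha$, where $\alpha$ is the distance
from $\xi$ to $K_y(x)$.
\item[(A4)] If two segments of lengths $\ell\in[\frac12,2]$ and $\delta\leq1$
leave a point at an angle $\alpha$, their other ends are at distance at most
$\ell-\delta\cos\alpha+C\delta^2$, where $C$ depends only on $\kappa$.
\item[(A5)] Under Gromov--Hausdorff convergence with a fixed $\kappa$, the angle
between two limit segments is at most the lower limit of the angles between the
approximating segments.
\end{enumerate}

\subsection{Critical points and balanced points}

The \emph{gaps} of a closed subset of a circle are the components of its
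complement. Let $x\neq y$. The point $y$ is \emph{critical for $x$} if all gaps
of $K_y(x)$ have length at most $\pi$. Equivalently, every direction at $y$ is
within $\pi/2$ of $K_y(x)$. By (A1) and (A3), every local maximum of $\rho_x$ is
critical for $x$.

We say that $x$ is \emph{balanced at $y$} if all gaps of $K_y(x)$ have length at
most $\Theta_y/2$. This implies that $y$ is critical for $x$, and the two
conditions are equivalent when $y$ is smooth.

\begin{lemma}\label{lem:circle}
Consider a circle of length $\Theta$.
\begin{enumerate}
\item[(i)] Let $\Theta/2\leq\lambda<\Theta$. A non-empty closed set $K$ whose
gaps have length at most $\lambda$ contains a set of two or three points with
the same property.
\item[(ii)] Let $m$ be the length of the largest gap of three points, not
necessarily distinct. If $m\leq\Theta/2$, their three mutual distances have sum
$\Theta$. If $m\geq\Theta/2$, these distances have sum $2(\Theta-m)$, and one of
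them is the sum of the other two.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), cut the circle at a point of $K$ to get $[0,\Theta]$. Take this point
together with $\max(K\cap[0,\lambda])$ and $\min(K\cap[\lambda,\Theta])$. For
(ii), the ends of an arc of length $a$ are at distance $\min(a,\Theta-a)$.
\end{proof}

\subsection{The map of a family of balanced points}\label{sec:map}

Let $y$ be a point of an oriented Alexandrov surface of genus $g$, and let
$x_1,\ldots,x_n$, with $n\geq1$, be distinct points balanced at $y$. By
Lemma~\ref{lem:circle}, we can choose in each $K_y(x_i)$ a \emph{block} of two
or three directions whose gaps have length at most $\Theta_y/2$.

A point joined to $y$ by two segments is not interior to any segment from $y$,
by (A2). Hence none of the chosen segments contains another. By (A2) again, they
have distinct directions at $y$ and meet only at their ends. They are thus the
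edges of a connected bipartite graph embedded in the surface, with vertices
$y,x_1,\ldots,x_n$. Let $N$ be the number of edges, and identify each edge with
its direction at $y$.

Let $\sigma$ be the cyclic permutation sending an edge to the next one
counterclockwise around $y$. Let $\beta$ send an edge to the next one
\emph{clockwise} around its other end, so that the cycles of $\beta$ are the
blocks. The boundary components of a regular neighbourhood of the graph
correspond to the cycles of
\[
\varphi=\beta^{-1}\sigma ,
\]
which we call the \emph{faces} (see \cite{MT}). This neighbourhood has some genus
$h\leq g$. If $f$ is the number of faces, Euler's formula reads
\begin{equation}\label{euler}
n+f=N+1-2h .
\end{equation}

\section{Windings and the number of balanced points}

\subsection{The windings of blocks and faces}

Rescale $\Sigma_y$ to have length $1$. For $a,b\in\Sigma_y$, let
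$\ell(a,b)\in(0,1]$ be the length of the counterclockwise arc from $a$ to $b$,
with $\ell(a,a)=1$. The \emph{winding} of a cycle $c$ of a permutation $\tau$ of
the edges is the positive integer
\[
W(c)=\sum_{a\in c}\ell(a,\tau a).
\]
The last identity of the next lemma is known. It is a form of Chapuy's
trisection lemma for one-face maps \cite{Ch11}, and of the count of back points
of a permutation by Cori and Hetyei \cite{CH13}. We also need the local identity
from which it follows.

\begin{lemma}\label{lem:winding}
For every edge $a$,
\begin{equation}\label{local}
\ell(a,\varphi a)+\ell(\varphi a,\beta\varphi a)=1+\ell(a,\sigma a).
\end{equation}
Consequently, when $c$ runs over all blocks and all faces,
\begin{equation}\label{global}
\sum_cW(c)=N+1\qquad\text{and}\qquad\sum_c\bigl(W(c)-1\bigr)=2h .
\end{equation}
\end{lemma}
\begin{proof}
Since $\beta\varphi a=\sigma a$, the left side of (\ref{local}) is congruent to
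$\ell(a,\sigma a)$ modulo $1$. It is at most $2$. It is larger than
$\ell(a,\sigma a)$, because $\ell(a,\varphi a)\geq\ell(a,\sigma a)$ by the
definition of $\sigma$. This proves (\ref{local}). Summing over $a$ gives the
first identity of (\ref{global}), and subtracting (\ref{euler}) gives the
second.
\end{proof}

\subsection{Direct and twisted blocks}

A block has winding $1$ or $2$. We call it \emph{direct} in the first case and
\emph{twisted} in the second. This depends only on the block, and not on the
rest of the family.

\begin{lemma}\label{lem:twisted}
At most $2g$ blocks are twisted.
\end{lemma}
\begin{proof}
In the second sum of (\ref{global}) all terms are non-negative, and each twisted
block contributes $1$.
\end{proof}

\begin{lemma}\label{lem:direct}
At most $2g+1$ blocks are direct.
\end{lemma}
\begin{proof}
Discard the twisted blocks, and let $n,N,h,\sigma,\beta,\varphi$ refer to the
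remaining family, which we may suppose non-empty. For every edge $b$, the arc
from $b$ to $\beta b$ is now a gap of its block, so that
$\ell(b,\beta b)\leq\frac12$. By (\ref{local}) we get
$\ell(a,\varphi a)>\frac12$ for every $a$. A face $c$ with $|c|$ elements
therefore satisfies $2W(c)>|c|$, that is, $|c|\leq 2W(c)-1$. Summing over the
faces and using (\ref{global}),
\[
N\leq\sum_{\text{faces}}W(c)+\sum_{\text{faces}}\bigl(W(c)-1\bigr)
=(N+1-n)+2h .
\]
Hence $n\leq2h+1\leq2g+1$.
\end{proof}

\subsection{The bound in genus $g$}

Lemmas~\ref{lem:twisted} and~\ref{lem:direct} apply to every finite family of
balanced points, which proves the following.

\begin{theorem}\label{thm:count}
Let $y$ be any point of an orientable Alexandrov surface of genus $g$. At most
$4g+1$ points are balanced at $y$.
\end{theorem}

\begin{corollary}\label{cor:count}
A smooth point of an orientable Alexandrov surface of genus $g$ is critical for
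at most $4g+1$ points. In particular it is a farthest point from at most $4g+1$
points. For every $g$, both bounds are attained by a Riemannian metric.
\end{corollary}

Examples with $4g+1$ points are due to Itoh, V\^{\i}lcu and Zamfirescu
\cite{IVZ}. For completeness we give a construction in the appendix.
Orientability is necessary, since on the round projective plane $Q^{-1}(y)$ is a
circle.

\section{Steinhaus surfaces via odd perturbations of the sphere}

For $g=0$, Theorem~\ref{thm:count} says that at most one point $y$ is balanced at
a given point $x$. This is a condition on the directions at $x$, whereas being
critical for $x$ is a condition on the directions at $y$. We now construct
surfaces on which the second condition implies the first.

\subsection{Admissible functions}

Let $\Sph$ be the unit sphere of $\R^3$, with its round metric $g_0$ and distance
$d_0$. Let $u$ be a smooth function on $\Sph$ with $u(-p)=-u(p)$. For small $t$,
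the surface
\[
S_t=\{(1+tu(p))\,p:\ p\in\Sph\}
\]
is $C^2$-close to $\Sph$, hence convex and positively curved. We identify it with
$\Sph$ carrying the metric $g_t=(1+tu)^2g_0+t^2du^2$, and we write $d_t$ for its
distance.

For $x\in\Sph$, let $E_x=\Sph\cap x^\perp$ be the equator of $x$. Each
$\theta\in E_x$ is the midpoint of a \emph{meridian} from $x$ to $-x$. This
meridian leaves both $x$ and $-x$ with tangent vector $\theta$, so that two
meridians make the same angle at their two ends. Put
\[
f_x(\theta)=\int_0^\pi u(x\cos s+\theta\sin s)\,ds .
\]
The substitution $s\mapsto\pi-s$ shows that $f_x(-\theta)=-f_x(\theta)$. We call
$u$ \emph{admissible} if there is no $x$ for which $f_x$ is the restriction to
$E_x$ of a linear form (zero included).

\begin{lemma}\label{lem:admissible}
The function $u(p)=p_1^3+p_3^5$ is admissible.
\end{lemma}
\begin{proof}
In an angular coordinate on $E_x$, the function $f_x$ is the sum of
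$\frac{16}{15}\theta_3^5$ and a trigonometric polynomial of degree at most $4$.
If $x\neq\pm e_3$, then $\theta_3$ is a non-zero linear form on $E_x$, and $f_x$
has degree exactly $5$. If $x=\pm e_3$, then $f_x(\theta)=\frac43\theta_1^3$ has
degree exactly $3$.
\end{proof}

\subsection{Distances to first order}

From now on $u$ is admissible and $\kappa$ is fixed.

\begin{lemma}\label{lem:first}
Let $t_n\to0^+$, $p_n\to p$ and $q_n\to q$, with $q\neq-p$. Then
\[
d_{t_n}(p_n,q_n)=d_0(p_n,q_n)+t_n\int_{[p,q]}u+o(t_n),
\]
where $[p,q]$ is the round segment and the integral is taken with respect to
round arc length.
\end{lemma}
\begin{proof}
A curve $c$ of round length $L$ has $g_t$-length $L+t\int_cu+O(t^2L)$. Taking
$c=[p_n,q_n]$ gives the upper bound. For the lower bound, let $c_n$ be a
$g_{t_n}$-segment from $p_n$ to $q_n$, parametrized on $[0,1]$ with constant round
speed. Its round length is at least $d_0(p_n,q_n)$ and tends to $d_0(p,q)$. Every
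subsequential limit of $c_n$ is thus the unique round segment from $p$ to $q$,
with constant speed. Hence $\int_{c_n}u\to\int_{[p,q]}u$.
\end{proof}

An \emph{approximating sequence} consists of numbers $t_n\to0^+$ and Alexandrov
surfaces $(X_n,d)$ with curvature at least $\kappa$ such that
\[
\dGH(X_n,S_{t_n})<t_n^2 .
\]
We fix such a sequence for the next four lemmas. There are maps
$a\mapsto\bar a$ from $X_n$ to $(\Sph,d_{t_n})$ that change distances by at most
$2t_n^2$ and have $2t_n^2$-dense image. For $a_n\in X_n$ we write $a_n\to a$ if
$\bar a_n\to a$. The surfaces $X_n$ converge to the round sphere, and every
sequence of segments of $X_n$ has a subsequence converging to a round segment.

\begin{lemma}\label{lem:opposite}
Let $x_n,y_n\in X_n$ satisfy $x_n\to x$ and $y_n\to-x$, and put
$v_n=\bar x_n+\bar y_n\in\R^3$.
\begin{enumerate}
\item[(i)] Two sequences of segments from $x_n$ to $y_n$ cannot converge to
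opposite meridians.
\item[(ii)] With $\|\cdot\|$ the maximum norm on $E_x$, one has
$\pi-d(x_n,y_n)\sim\|t_nf_x-\langle v_n,\cdot\rangle\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $s_n=t_n+|v_n|$. It is enough to prove both statements along subsequences on
which $t_n/s_n\to a$ and $v_n/s_n\to w$. Then $a+|w|=1$. Moreover $w\perp x$,
because $\langle v_n,\bar x_n\rangle=|v_n|^2/2$. The function
\[
H(\theta)=af_x(\theta)-\langle w,\theta\rangle
\]
is odd on $E_x$. It is not identically zero: for $a>0$ this is admissibility, and
for $a=0$ we have $w\in E_x$. Hence $\min H=-\|H\|<0$.

Let $z_n\in X_n$ be any sequence converging to a point $\theta\in E_x$. Since
$d_0(p,q)=\arccos\langle p,q\rangle$, $\bar y_n=-\bar x_n+v_n$ and
$\langle\theta,x\rangle=0$, we have
\[
d_0(\bar z_n,\bar y_n)=d_0(\bar z_n,-\bar x_n)-\langle v_n,\theta\rangle+o(s_n).
\]
Also $d_0(\bar x_n,\bar z_n)+d_0(\bar z_n,-\bar x_n)=\pi$. Applying
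Lemma~\ref{lem:first} to the pairs $(\bar x_n,\bar z_n)$ and
$(\bar z_n,\bar y_n)$, we obtain
\begin{equation}\label{expansion}
d(x_n,z_n)+d(z_n,y_n)=\pi+s_nH(\theta)+o(s_n).
\end{equation}
Every $\theta\in E_x$ is the limit of some sequence $z_n$, so the triangle
inequality gives $d(x_n,y_n)\leq\pi+s_n\min H+o(s_n)$.

Now suppose that segments from $x_n$ to $y_n$ converge to the meridian through
$\theta$, as some do along a further subsequence. Take their midpoints for $z_n$.
The left side of (\ref{expansion}) is then $d(x_n,y_n)$, so that
\[
H(\theta)=\min H<0\qquad\text{and}\qquad d(x_n,y_n)=\pi-s_n\|H\|+o(s_n).
\]
The second relation gives (ii). As $H$ is odd, the first cannot hold for both
$\theta$ and $-\theta$, which gives (i).
\end{proof}

\subsection{The symmetry of critical pairs}

The next two lemmas are standard consequences of convergence to a smooth surface.
We include the proofs because the $X_n$ need not be smooth.

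\begin{lemma}\label{lem:angles}
For any points $p_n\in X_n$ one has $\Theta_{p_n}\to2\pi$. If segments
$\gamma_n,\gamma'_n$ from $p_n$ converge to non-trivial round segments
$\gamma,\gamma'$, then $\angle(\gamma_n,\gamma_n')\to\angle(\gamma,\gamma')$.
\end{lemma}
\begin{proof}
Let $\alpha=\angle(\gamma,\gamma')$. Choose segments $\eta_n$ from $p_n$ that
converge to the segment of length $1$ with direction opposite to $\gamma$. By
(A5), the lower limits of $\angle(\gamma_n,\gamma_n')$,
$\angle(\gamma_n',\eta_n)$ and $\angle(\eta_n,\gamma_n)$ are at least $\alpha$,
$\pi-\alpha$ and $\pi$. By Lemma~\ref{lem:circle}(ii), the sum of these three
angles is at most $\Theta_{p_n}\leq2\pi$. Hence each converges to its lower bound,
and $\Theta_{p_n}\to2\pi$. For arbitrary $p_n$, apply this along subsequences to
any segments $\gamma_n=\gamma_n'$ of length~$1$.
\end{proof}

\begin{lemma}\label{lem:small}
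If $y_n$ is critical for $x_n$ in $X_n$, then $d(x_n,y_n)$ is bounded away from
$0$.
\end{lemma}
\begin{proof}
Otherwise, along a subsequence, $\delta_n=d(x_n,y_n)\to0$ and $x_n\to x$. Take four
segments from $x_n$ converging to four segments of length $1$ with equally spaced
directions at $x$. By Lemma~\ref{lem:angles}, for large $n$ one of them makes an
angle at most $\pi/3$ with a segment from $x_n$ to $y_n$. Call its endpoint $z_n$.
By (A4),
\[
d(y_n,z_n)\leq d(x_n,z_n)-\tfrac12\delta_n+C\delta_n^2 .
\]
Since $y_n$ is critical for $x_n$, a segment from $y_n$ to $z_n$ makes an angle at
most $\pi/2$ with some segment from $y_n$ to $x_n$. By (A4) again,
\[
d(x_n,z_n)\leq d(y_n,z_n)+C\delta_n^2 .
\]
These two inequalities are incompatible for small $\delta_n>0$.
\end{proof}

\begin{lemma}\label{lem:symmetry}
For all large $n$, the following holds in $X_n$.
\begin{enumerate}
\item[(i)] If $y$ is critical for $x$, then $y$ is balanced at $x$.
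\item[(ii)] No set $K_y(x)$ contains two opposite points of $\Sigma_y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (i) or (ii) fails along a subsequence, for pairs $(x_n,y_n)$. In both
cases $y_n$ is critical for $x_n$. Extracting again, we have $x_n\to x$ and
$y_n\to y$, with $x\neq y$ by Lemma~\ref{lem:small}.

If (ii) fails, the two opposite segments converge along a subsequence to round
segments from $x$ to $y$ that make an angle $\pi$ at $y$, by
Lemma~\ref{lem:angles}. Then $y=-x$ and these are opposite meridians, contrary to
Lemma~\ref{lem:opposite}.

Suppose that (i) fails. By Lemma~\ref{lem:circle}(i) with $\lambda=\pi$, there are
three segments from $y_n$ to $x_n$, not necessarily distinct, whose directions at
$y_n$ have no gap longer than $\pi$. By Lemma~\ref{lem:circle}(ii), the sum of their
mutual angles at $y_n$ lies between $2\Theta_{y_n}-2\pi$ and $\Theta_{y_n}$, so it
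tends to $2\pi$. Along a subsequence the three segments converge to round segments,
whose mutual angles at $y$ satisfy
\[
\alpha_1+\alpha_2+\alpha_3=2\pi .
\]
They are not all equal, so $y=-x$ and they are meridians. By
Lemma~\ref{lem:opposite}, each $\alpha_i$ is less than $\pi$.

Meridians make the same angles at both ends, so the mutual angles of the three
segments at $x_n$ also tend to $\alpha_1,\alpha_2,\alpha_3$. As $y_n$ is not
balanced at $x_n$, their directions at $x_n$ have a gap longer than
$\Theta_{x_n}/2$. By Lemma~\ref{lem:circle}(ii), one of the three angles at $x_n$ is
the sum of the other two. In the limit some $\alpha_i$ equals $\pi$, a
contradiction.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $u$ be admissible and let $\kappa\in\R$. There is $t_0>0$ such that, for
$0<t<t_0$, every Alexandrov surface $X$ with curvature at least $\kappa$ and
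$\dGH(X,S_t)<t^2$ has the following properties:
\begin{itemize}
\item for each $x\in X$, exactly one point is critical for $x$, namely the unique
farthest point $F(x)$;
\item the map $F$ is an involutive homeomorphism of $X$;
\item no two segments with the same ends have opposite directions at one of these
ends.
\end{itemize}
\end{theorem}
\begin{proof}
If there were no such $t_0$, there would be an approximating sequence of
counterexamples $X_n$. Take $n$ so large that Lemma~\ref{lem:symmetry} applies and
that $X_n$ is homeomorphic to the sphere, as it eventually is by Perelman's stability
theorem \cite{Ka07}. The third property is Lemma~\ref{lem:symmetry}(ii).

Let $x\in X_n$. Every point critical for $x$ is balanced at $x$, and by
Theorem~\ref{thm:count} with $g=0$ there is at most one such point. Farthest points
exist and are critical, so the first property holds.

Let $y=F(x)$. Since $y$ is balanced at $x$, the point $x$ is critical for $y$. The
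first property, applied to $y$, gives $x=F(y)$. Finally $F$ has a closed graph and
$X_n$ is compact, so $F$ is continuous. Thus $X_n$ is not a counterexample.
\end{proof}

The surfaces $S_t$ tend to the round sphere, and the condition $\dGH(X,S_t)<t^2$ is
open. This gives negative answers to the density questions of \cite{VZ07} and
\cite{IVZ}.

\begin{corollary}\label{cor:open}
In the space of convex surfaces with the Hausdorff distance, the Steinhaus surfaces
contain an open set whose closure contains the round sphere. In particular the
surfaces with multivalued $F$ are not dense. Moreover there is a non-empty
$C^2$-open set of Riemannian metrics on the sphere for which no two segments with
the same ends make an angle $\pi$.
\end{corollary}

The next corollary answers the first question of \cite{Ro16}.

\begin{corollary}\label{cor:radius}
For $u(p)=p_1^3+p_3^5$ and $t_0$ small enough, the Steinhaus surfaces of
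Theorem~\ref{thm:main} all have non-constant radius.
\end{corollary}
\begin{proof}
It suffices to show that along any approximating sequence the radius is eventually
non-constant. On $E_{e_3}$, write $\theta=(\cos\psi,\sin\psi,0)$. Then
\[
f_{e_3}=\tfrac43\cos^3\psi=\cos\psi+\tfrac13\cos3\psi .
\]
Choose $x_n,y_n$ with $\bar x_n=e_3+O(t_n^2)$ and
$\bar y_n=-e_3+t_ne_1+O(t_n^2)$. By Lemma~\ref{lem:opposite}(ii),
\[
r(x_n)\geq d(x_n,y_n)=\pi-\tfrac13t_n+o(t_n).
\]
On $E_{e_2}$, write $\theta=(\cos\psi,0,\sin\psi)$. Up to a linear form,
$f_{e_2}=\frac43\cos^3\psi+\frac{16}{15}\sin^5\psi$ equals
\[
\tfrac13\cos3\psi-\tfrac13\sin3\psi+\tfrac1{15}\sin5\psi .
\]
The maximum norm dominates the quadratic mean, so $f_{e_2}$ is at distance at least
$c=(\frac19+\frac1{450})^{1/2}$ from every linear form. Let $x_n'\to e_2$. The
farthest points from $x_n'$ tend to $-e_2$, and Lemma~\ref{lem:opposite}(ii) gives
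\[
r(x'_n)\leq\pi-ct_n+o(t_n).
\]
Since $c>\frac13$, we have $r(x_n')<r(x_n)$ for large $n$.
\end{proof}

\subsection{Polyhedra}\label{sec:poly}

A \emph{spherical} or \emph{hyperbolic polyhedron} is an Alexandrov surface glued
from finitely many geodesic polygons of curvature $1$ or $-1$. The following answers
the second and third questions of \cite{Ro16}, and the existence part of the fourth.

\begin{corollary}\label{cor:poly}
There are convex polyhedra with trivial isometry group on which $F$ is an involutive
homeomorphism. There are also hyperbolic polyhedra, and spherical polyhedra other than
the round sphere, on which $F$ is an involutive homeomorphism.
\end{corollary}
\begin{proof}
The convex polyhedra whose vertices have pairwise distinct Euclidean distances are
dense among convex surfaces, so some lie in the open set of
Corollary~\ref{cor:open}. Their isometries extend to $\R^3$ by Alexandrov's
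uniqueness theorem, hence fix every vertex and are trivial.

Every Alexandrov surface with curvature at least $\kappa$ is a Gromov--Hausdorff limit
of polyhedra with curvature at least $\kappa$ and faces of constant curvature $\kappa$
\cite{IRV15}. Apply this to the surface~(\ref{example}) with $t$ small, for
$\kappa=-1$ and for $\kappa=\frac14$. Close approximations satisfy
Theorem~\ref{thm:main}, and they are not round by Corollary~\ref{cor:radius}. In the
second case, divide all distances by $2$.
\end{proof}

The theorem of \cite{Ro16} states that $F(F(x))\neq x$ on an open dense subset of every
convex polyhedron. Its proof supposes that $F\circ F$ is the identity on an open set,
and extends $F$ to two mutually inverse rational maps $G,G'$ of the plane, whose
denominators vanish on circles or lines $C,C'$. It then uses that $|G'|$ tends to
infinity at every point of $C'$. This fails at the finitely many points of $C'$ where
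the numerators vanish too, such as $(\pm1,0)$ in Lemma~2 of that paper, and $G$ can
contract whole lines onto these points.

Here is an example in which this happens. Let $T$ be an equilateral triangle with
centre $o$ and inradius $1$, and let $R_1,R_2,R_3$ be the reflections in its sides. Cut
three small corners off $T$, and glue two copies of the resulting hexagon along their
boundaries. The distance between points $p$ and $q$ of different copies is the minimum
of $|Rp-q|$ over the reflections $R$ in the six sides. On $T$ one has
$\min_k|R_ko-q|\leq2$, with equality only at $o$ and at the three vertices. It follows
that each copy of $o$ is the unique farthest point from the other.

For $p$ near one copy of $o$, any farthest point $q$ is therefore near the other copy.
Since $q$ is critical, the three distances $|R_kp-q|$ are equal. Thus $q$ is the
circumcentre of $R_1p,R_2p,R_3p$, which is the isogonal conjugate of $p$ in $T$. As
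$|R_kp-q|=|R_kq-p|$, this relation is symmetric, and $F\circ F$ is the identity near
$o$. Isogonal conjugation has its poles on the circumcircle of $T$, and it contracts
each side of $T$ to the opposite vertex, which lies on that circle.

\section{Conclusion}

The Steinhaus condition (\ref{steinhaus}) looks like an identity that only special
surfaces could satisfy. We have seen that it follows from inequalities on angles, which
survive perturbation: once criticality at one end of a family of segments forces
balance at the other end, Euler's formula leaves room for only one partner of each
point.

Two of the questions in the papers discussed above are not settled here. We do not know
which topologies can carry a spherical or hyperbolic Steinhaus polyhedron \cite{Ro16},
nor which surfaces have $|Q^{-1}(y)|$ independent of $y$ \cite{IVZ}. It is also natural
to ask whether (\ref{steinhaus}) can hold on an open set of metrics in positive genus,
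or on an open set of convex hypersurfaces in higher dimension.

\appendix

\section{The sharpness of the bound $4g+1$}

\subsection{A map with $4g+1$ blocks}

Let $m=2g+1$. On the circle $\R/\Z$ take the $2m$ directions $a/2m$, for
$a\in\Z/2m\Z$, and group them into $m$ opposite pairs. With the notation of
Section~\ref{sec:map}, $\varphi(a)=a+m+1$. Since $\gcd(m+1,2m)=2$ there are two faces,
and by (\ref{euler}) the map has genus $g$.

Each face is a disc with $m$ corners at $y$, which we number $j=0,\ldots,m-1$ along its
boundary. Up to a rotation of the circle, corner $j$ consists of the directions
\[
\frac j2+\omega,\qquad\text{with}\quad\frac j{2m}<\omega<\frac{j+1}{2m}.
\]
For $k=1,\ldots,g$, add a vertex in the face and join it to the corners $0$, $2k-1$ and
$2k$. This can be done without crossings, because the triangles $(0,2k-1,2k)$ of a
convex $m$-gon have disjoint interiors. Give the new edges distinct directions in their
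corners, in the order in which they arrive.

The three directions of a new vertex have the form $\omega$, $\frac12+\omega'$,
$\omega''$ with $0<\omega<\omega'<\omega''<\frac12$. Their gaps are $\omega''-\omega$,
$\frac12+\omega'-\omega''$ and $\frac12+\omega-\omega'$, all less than $\frac12$. We have
thus drawn on the surface of genus $g$ a graph that joins $y$ to $m+2g=4g+1$ vertices
$x_i$, and no block has a gap longer than half the circle.

\subsection{A metric for which the edges are segments}

Remove small disjoint discs around $y$ and the $x_i$, and call the remaining surface $P$.
The edges become disjoint smooth arcs from the boundary circle $C_0$ around $y$ to the
other boundary circles. Choose a smooth function $\chi:P\to[0,1]$, equal to $0$ on $C_0$
and to $1$ on the other circles, and a metric on $P$, with the following properties. Near
the boundary and near the arcs the metric is a flat product $d\chi^2+ds^2$. The arcs are
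gradient lines of $\chi$ of length $1$. Their ends divide $C_0$ in the proportions
prescribed above. After multiplying the metric by a large factor away from a
neighbourhood of the boundary and the arcs, we have $|\nabla\chi|\leq1$ everywhere.

Fill each hole smoothly with a rotationally symmetric cap centred at $y$ or $x_i$, and
extend the arcs radially. Let $R$ be the radius of the cap at $y$. Consider the function
equal to the radial coordinate on this cap, to $R+\chi$ on $P$, and to $R+1$ plus the
distance to the boundary on each other cap. It is $1$-Lipschitz and increases with unit
speed along every edge. So the edges are segments, they have the prescribed directions at
$y$, and $y$ is critical for all the $x_i$.

Finally, let the cap at $y$ consist of a unit hemisphere followed by a long neck whose
parallels have radius at most $1$. Fix $i$, and let $p$ be a point of this cap at distance
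$s$ from $y$. One of the segments from $y$ to $x_i$ is within longitude $\pi/2$ of $p$. If
$s\leq\pi/2$, then $p$ is within distance $\pi/2$ of the point where this segment leaves
the hemisphere. If $s\geq\pi/2$, then $p$ is joined to this segment by an arc of parallel
of length at most $\pi/2$. In both cases $d(x_i,p)\leq d(x_i,y)$. The same inequality holds
outside the cap when $R$ is large. Hence $y$ is a farthest point from each of the $4g+1$
points $x_i$, which completes the proof of Corollary~\ref{cor:count}.

\end{document}
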